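\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,geometry,setspace,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\onehalfspace

\title{Approximating Induced Matchings within $o(\Delta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}

\begin{abstract}
For graphs of maximum degree $\Delta$, the known approximation ratios for the maximum induced matching problem are linear in $\Delta$, and a series of papers has lowered the leading constant.
We show that this constant can be made arbitrarily small.
For every $\varepsilon>0$, a randomized polynomial-time algorithm achieves the ratio $\varepsilon\Delta$ for all sufficiently large $\Delta$, even if the edges carry weights.
We also show that, unless ${\rm NP}\subseteq{\rm BPP}$, the weighted problem cannot be approximated within $\Delta/(\log\Delta)^{1+o(1)}$.
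Thus it is harder to approximate than the independent set problem.
\end{abstract}

\section{Introduction}

A matching $M$ of a graph $G$ is \emph{induced} if every edge of $G$ with both ends covered by $M$ belongs to $M$.
We write $\nu_s(G)$ for the largest size of an induced matching.
If every edge $e$ has a non-negative rational weight $c_e$, then $\nu_s(G,c)$ denotes the largest weight of an induced matching.
An algorithm has \emph{ratio} $r$ if it returns an induced matching of expected weight at least $\nu_s(G,c)/r$.

Computing $\nu_s(G)$ is NP-hard \cite{ca,stva}, and much work has gone into approximating it in graphs of maximum degree $\Delta$.
For regular graphs, Zito \cite{zi} and Duckworth, Manlove and Zito \cite{dumazi} obtained ratios of the form $\Delta-O(1)$, which Gotthilf and Lewenstein \cite{gole} lowered to $0.75\Delta+0.15$.
The leading constant was reduced to $\frac{17}{24}$ for regular $\{C_3,C_5\}$-free graphs \cite{ra} and to $\frac{9}{16}$ for regular $C_4$-free graphs \cite{fulera}.
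For arbitrary graphs, Lin, Mestre and Vasiliev \cite{limeva} achieved the ratio $\Delta$ with weights,
and Baste, F\"urst and Rautenbach \cite{bafura} achieved about $0.98\Delta+\frac12$ without weights.

These results bound the optimum by the linear program that assigns a total value of at most $1$ to the edges meeting any given edge, or by its value in regular graphs.
This cannot lead to a sublinear ratio.
Indeed, a $\Delta$-regular blow-up of the $5$-cycle has $\nu_s=1$, whereas the value $\frac{1}{2\Delta-1}$ on each of its $\frac54\Delta^2$ edges is feasible.

For independent sets, ratios of order $o(\Delta)$ go back to Halld\'orsson and Radhakrishnan \cite{hara},
and Bansal, Gupta and Guruganesh \cite{bagugu} achieved $\Delta/(\log\Delta)^{2-o(1)}$ for fixed $\Delta$.
Induced matchings are the independent sets of the square of the line graph, but its degrees can be close to $2\Delta^2$, so a direct application of these results does not help.
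On the negative side, Chalermsook, Laekhanukit and Nanongkai \cite{chlana} proved hardness within $\Delta^{1-\varepsilon}$ even for bipartite graphs.
Attaching a pendant edge to every vertex turns the independence number into $\nu_s$,
so the hardness factor $\Omega(\Delta/\log^2\Delta)$ of Bhangale and Khot \cite{bhkh} for independent sets applies as well.
To our knowledge, it has remained open whether induced matchings admit a ratio of order $o(\Delta)$, even in unweighted regular graphs.

We answer this question for all graphs and all weights.

\begin{theorem}\label{main}
For every $\varepsilon>0$, there are an integer $\Delta_0$ and a randomized polynomial-time algorithm with the following property.
Given $\Delta\geq\Delta_0$ and a graph $G$ of maximum degree at most $\Delta$ with edge weights $c$, it returns an induced matching of expected weight at least
\begin{align*}
\frac{\nu_s(G,c)}{\varepsilon\Delta}.
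\end{align*}
\end{theorem}

\noindent
The exponent of the running time depends on $\varepsilon$ but not on $\Delta$.
Our $\Delta_0$ is at most a tower of twos of height $2^{O(1/\varepsilon)}$, so for fixed $\Delta$ the ratio is $O(\Delta/\log\log^*\Delta)$.
Our second result limits how far this can be improved.
In particular, the ratio known for independent sets is out of reach for weighted induced matchings.

\begin{theorem}\label{hard}
Let $\Delta$ be sufficiently large.
Unless ${\rm NP}\subseteq{\rm BPP}$, no randomized polynomial-time algorithm has ratio
\begin{align*}
\frac{\Delta}{\ln\Delta\,(\ln\ln\Delta)^{11}}
\end{align*}
on graphs of maximum degree at most $\Delta$ with edge weights in $\{0,1\}$.
\end{theorem}

\noindent
We do not determine the order of the best ratio, and we expect Theorem \ref{hard} to be closer to it.

\begin{conjecture}
For fixed $\Delta$, weighted induced matchings can be approximated in polynomial time within $\Delta/(\log\Delta)^{1-o(1)}$, where $o(1)$ refers to $\Delta\to\infty$.
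\end{conjecture}

One step of our proof resembles the method behind the sharp lower bound on $\nu_s(G)$ for maximum degree~$4$ due to Joos \cite{jo}; see also Nguyen \cite{ng}.
There one marks an edge, removes its neighborhood, and counts the vertices that are lost, not the edges.
Our step works on a fractional solution.
We mark a vertex and ask whether it is covered; if so, then its neighborhood loses almost all of its value.
An edge has at most $2\Delta$ vertices nearby, as opposed to about $2\Delta^2$ edges.
Measuring progress on the vertices therefore bounds the number of markings near an edge independently of $\Delta$.

Three ingredients come from earlier work.
Our relaxation is of the type introduced by Sherali and Adams \cite{shad}.
Rounding such a relaxation by conditioning is a standard technique; see \cite{barast,feke}.
Finally, as in \cite{hara,bagugu}, the gain comes from the large independent sets of locally sparse graphs \cite{ajkosz}, which we find by a variant of a process due to Martinsson \cite{ma}.

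All graphs are finite and simple.
We write $N(v)$ and $N[v]$ for the open and the closed neighborhood of a vertex $v$, and $\alpha(G)$ for the independence number of $G$.
For an edge $e=uv$, let $N[e]=N[u]\cup N[v]$; thus $|N[e]|\leq 2\Delta$.
Edges $e$ and $f$ \emph{conflict}, written $e\sim f$, if $f$ has an end in $N[e]$.
This relation is symmetric and reflexive, and a set of edges is an induced matching exactly if no two distinct members conflict.
For a function $w$ on a set $S$ of edges, let $w(S)=\sum_{e\in S}w_e$.
Sums over pairs of edges range over ordered pairs.
Theorems \ref{main} and \ref{hard} are proved in Sections \ref{s2} and \ref{s3}.

\section{Proof of Theorem \ref{main}}\label{s2}

The algorithm solves a linear program and then modifies the solution in a bounded number of rounds, preserving the expected value of every edge.
In each round we form groups of nearby edges and remove almost all conflicts inside each group.
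Afterwards we sample edges according to their values.
Up to a small loss, the conflicts in the sample form a triangle-free graph, and a heavy independent set of this graph is the output.

Let
\begin{align*}
m=\lceil 1024/\varepsilon\rceil,\qquad d=2^m,\qquad T=d^2,\qquad \delta=\frac{1}{2d^3}.
\end{align*}
For $B\geq 1$, let
\begin{align*}
\theta(B)=\frac{\delta^2}{16B},\qquad
D(B)=\left\lceil\frac{128B^5}{\theta(B)^3\delta^2}\right\rceil,\qquad
F(B)=B\left(\frac{2B}{\theta(B)}\right)^{D(B)}.
\end{align*}
Let $B_0=1$ and $B_i=F(B_{i-1})$ for $1\leq i\leq T$.
Finally, let $k=D(B_T)+2$ and $\Delta_0=\lceil dB_T\rceil$.
All these numbers depend only on $\varepsilon$.
We fix $\Delta\geq\Delta_0$ and a graph $G$ of order $n$ and maximum degree at most $\Delta$ with weights $c$.

The \emph{trace} of an induced matching on a set $W$ of vertices is the set of its edges that meet $W$.
So the possible traces on $W$ are the induced matchings all of whose edges meet $W$, and there are at most $n^{|W|}$ of them.
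A \emph{local solution} assigns to every set $W$ of at most $k$ vertices a probability distribution $\mu_W$ on the traces on $W$, subject to the following condition:
if $W'\subseteq W$ and $M$ has distribution $\mu_W$, then the trace of $M$ on $W'$ has distribution $\mu_{W'}$.
For $e=uv$, let $x_e$ be the probability of $e\in M$ under $\mu_{\{u,v\}}$.

By solving a linear program of size $n^{O(k)}$, we find a local solution that maximizes
\begin{align*}
L=\sum_{e\in E(G)}c_ex_e.
\end{align*}
Every induced matching defines a local solution, and hence $L\geq\nu_s(G,c)$.

A \emph{history} $h$ on a set $W$ of at most $k-2$ vertices specifies which vertices of $W$ are covered, and is required to have positive probability under $\mu_W$.
For $e=uv$, let $x_e(h)$ be the probability of $e\in M$ given $h$ under $\mu_{W\cup\{u,v\}}$.
For a vertex $b$, let $p_b(h)$ be the probability that $b$ is covered given $h$ under $\mu_{W\cup\{b\}}$.
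Since the distributions are consistent,
\begin{align}\label{e1}
\sum_{e\ni b}x_e(h)=p_b(h)\leq 1.
\end{align}
For the empty history, summing over $b\in N[e]$ gives
\begin{align}\label{e2}
\sum_{f:\,f\sim e}x_f\leq 2\Delta\qquad\text{for every edge $e$.}
\end{align}
Suppose $|W|\leq k-3$ and $p_b(h)>0$.
Let $h^+$ and $h^-$ extend $h$ by declaring $b$ covered and uncovered, respectively.
Then
\begin{align}\label{e3}
x_e(h)=p_b(h)\,x_e(h^+)+(1-p_b(h))\,x_e(h^-),
\end{align}
where the last term is omitted if $p_b(h)=1$.
An induced matching that covers $b$ and a neighbor $a$ of $b$ contains $ab$.
Thus $p_a(h^+)=x_{ab}(h^+)$, and \eqref{e1} yields
\begin{align}\label{e4}
\sum_{a\in N(b)}p_a(h^+)\leq 1.
\end{align}

In the first two claims, $B$ is one of $B_0,\ldots,B_{T-1}$, the set $S$ consists of edges that conflict with one fixed edge $g$,
and $w$ is a function on $S$ with $0\leq w_e\leq Bx_e$.
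A \emph{refinement} of $w$ is a random function $w'$ on $S$ such that
\begin{align*}
\E w'_e=w_e\qquad\text{and}\qquad 0\leq w'_e\leq F(B)x_e\qquad\text{for all $e\in S$.}
\end{align*}
We abbreviate $\theta=\theta(B)$ and $D=D(B)$.
Note that $D\leq k-2$ and $\Delta\geq F(B)\geq 2B/\theta$.

\begin{claim}\label{c1}
In polynomial time one can sample a refinement $w'$ of $w$ such that
\begin{align*}
\E\sum_{e,f\in S:\,e\sim f}w'_ew'_f\leq\delta^2\Delta^2.
\end{align*}
\end{claim}
\begin{proof}[Proof of Claim \ref{c1}]
Write $w_e=r_ex_e$ with $0\leq r_e\leq B$.
For a history $h$ and a vertex $b$, let
\begin{align*}
w_e(h)=r_ex_e(h),\qquad z_b(h)=\sum_{e\in S:\,e\ni b}w_e(h),\qquad y_b(h)=\sum_{a\in N(b)}z_a(h).
\end{align*}
By \eqref{e1}, we have $z_b(h)\leq Bp_b(h)\leq B$.
Every edge of $S$ meets $N[g]$, and so
\begin{align}\label{e5}
\sum_{e\in S}w_e(h)\leq 2B\Delta\qquad\text{and}\qquad\sum_{b\in V(G)}z_b(h)\leq 4B\Delta.
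\end{align}
We call $b$ \emph{crowded} at $h$ if $z_b(h)\geq\theta$ and $y_b(h)\geq\theta\Delta$.

We start with the empty history.
As long as there is a crowded vertex and fewer than $D$ vertices have been marked, we mark a crowded vertex $b$
and replace $h$ by $h^+$ with probability $p_b(h)$ and by $h^-$ otherwise.
Let $w'=w(h)$ for the final history $h$.
By \eqref{e3}, we have $\E w'_e=w_e$.

Consider one step, and let $p=p_b(h)$.
Since $z_b(h)\geq\theta$, we have $p\geq\theta/B$.
By \eqref{e4},
\begin{align}\label{e6}
y_b(h^+)\leq B\leq\theta\Delta/2.
\end{align}
As $y_b$ never exceeds $B\Delta$, equation \eqref{e3} gives $\theta\Delta\leq\theta\Delta/2+(1-p)B\Delta$, that is, $1-p\geq\theta/(2B)$.
So both outcomes have probability at least $\theta/(2B)$.
By \eqref{e3}, the step multiplies each $w_e(h)$ by at most $2B/\theta$.
Hence $w'$ is a refinement.

Next we bound the number of steps.
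Let $\Phi(h)=\sum_a z_a(h)^2$; by \eqref{e5}, we have $0\leq\Phi(h)\leq 4B^2\Delta$.
A step preserves the mean of each $z_a$, so the expected increase of $\Phi$ is the sum of their variances.
By the Cauchy--Schwarz inequality and \eqref{e6}, this is at least
\begin{align*}
p\sum_{a\in N(b)}\big(z_a(h)-z_a(h^+)\big)^2\geq\frac{\theta}{B}\cdot\frac{\big(y_b(h)-y_b(h^+)\big)^2}{\Delta}\geq\frac{\theta^3\Delta}{4B}.
\end{align*}
Thus the expected number of steps is at most $16B^3/\theta^3$.
By Markov's inequality, the process takes $D$ steps with probability at most $16B^3/(\theta^3D)\leq\delta^2/(8B^2)$.

Let $Q=\sum_{e\sim f}w'_ew'_f$.
By \eqref{e5}, we always have $Q\leq 4B^2\Delta^2$, so the runs with $D$ steps contribute at most $\delta^2\Delta^2/2$ to $\E Q$.
In every other run, no vertex is crowded at the end.
If $e\sim f$, then some end of $e$ is adjacent to some end of $f$, also when $e$ and $f$ intersect.
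Therefore, at the final history of such a run,
\begin{align*}
Q\leq\sum_b z_by_b\leq\theta\sum_b y_b+\theta\Delta\sum_b z_b\leq 2\theta\Delta\sum_b z_b\leq 8\theta B\Delta^2=\frac{\delta^2\Delta^2}{2}.
\end{align*}
The two contributions add up to at most $\delta^2\Delta^2$.
\end{proof}

Later we resolve a conflict by deleting its lighter edge, and the next claim bounds the cost.

\begin{claim}\label{c2}
In polynomial time one can sample a refinement $w'$ of $w$ such that
\begin{align*}
\E\sum_{e,f\in S:\,e\sim f}\min\{c_e,c_f\}\,w'_ew'_f\leq 5\delta\Delta\sum_{e\in S}c_ew_e.
\end{align*}
\end{claim}
\begin{proof}[Proof of Claim \ref{c2}]
Let $\Lambda=\sum_{e\in S}c_ew_e$.
If $w(S)<\delta\Delta$, then we take $w'=w$, and the left side is at most $w(S)\Lambda\leq\delta\Delta\Lambda$.
Otherwise we order $S$ by non-increasing weight and let $S_0$ be the shortest initial segment with $w(S_0)\geq\delta\Delta$.
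Then $w(S_0)\leq\delta\Delta+B\leq 2\delta\Delta$.
If $\tau$ is the least weight in $S_0$, then $\tau\delta\Delta\leq\Lambda$.

We leave $w$ unchanged on $S_0$ and apply Claim \ref{c1} to $S\setminus S_0$.
The pairs with an edge in $S_0$ contribute at most $2w(S_0)\Lambda\leq 4\delta\Delta\Lambda$ to the expectation.
The remaining pairs contribute at most $\tau\delta^2\Delta^2\leq\delta\Delta\Lambda$.
\end{proof}

We now choose the groups of all $T$ rounds in advance.
In each round, every edge $g$ becomes a \emph{center} with probability $x_g/(8\Delta)$, and all these choices are independent.
The \emph{group} of a center $g$ consists of the edges that conflict with $g$ and with no other center of that round.
So the groups of one round are disjoint.
Two distinct edges are \emph{mates} if they lie in a common group in some round, and \emph{strangers} otherwise.
Let
\begin{align*}
q(e,f)=\sum_{g:\,g\sim e,\ g\sim f}x_g.
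\end{align*}

\begin{claim}\label{c3}
If $e$ and $f$ are distinct edges, then
$q(e,f)\cdot\Pr(\text{$e$ and $f$ are strangers})\leq 16\Delta/T$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c3}]
Fix a round and an edge $g$ that conflicts with both $e$ and $f$.
By \eqref{e2}, the probability that a center other than $g$ conflicts with $e$ or $f$ is at most $\frac12$.
Hence $e$ and $f$ lie in the group of $g$ with probability at least $x_g/(16\Delta)$.
These events are disjoint for distinct $g$, and the rounds are independent.
So $e$ and $f$ are strangers with probability at most $\exp(-Tq(e,f)/(16\Delta))$.
The claim follows because $t\exp(-t)\leq 1$ for $t\geq 0$.
\end{proof}

Let $w^0=x$.
For $i=1,\ldots,T$, we obtain $w^i$ from $w^{i-1}$ by applying Claim \ref{c2} with $B=B_{i-1}$ to every group of round $i$, using independent randomness for different groups.
Edges in no group keep their values.
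Every application starts again from the empty history of the same local solution.
By induction, $w^i_e\leq B_ix_e$ for every edge $e$.

Condition on the groups of all rounds.
If no two edges of a set $J$ share a group in round $i$, then, given the earlier rounds, their new values are independent and have their old values as means.
Consequently,
\begin{align}\label{e7}
\E\prod_{e\in J}w^i_e=\E\prod_{e\in J}w^{i-1}_e.
\end{align}
In particular, $\E w^i_e=x_e$ for all $e$ and $i$.

Let $\rho=d/(16\Delta)$.
We form a set $R$ by including every edge $e$ independently with probability $\rho w^T_e$; this is at most $1$ because $\Delta\geq dB_T$.
By \eqref{e7}, given the groups, every set $J$ of pairwise strangers satisfies
\begin{align}\label{e8}
\Pr(J\subseteq R)=\prod_{e\in J}\rho x_e.
\end{align}
Let $R'$ arise from $R$ by simultaneously deleting
\begin{enumerate}[(i)]
\item the lighter edge of every two conflicting mates in $R$, with ties broken arbitrarily,
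\item every edge that conflicts with more than $d$ of its strangers in $R$, and
\item every edge that is one of three edges in $R$ that pairwise conflict and are pairwise strangers.
\end{enumerate}
Let $H$ be the graph on $R'$ in which two distinct edges are adjacent if they conflict.
By (i), adjacent vertices of $H$ are strangers.
By (ii) and (iii), the graph $H$ has maximum degree at most $d$ and is triangle-free.

\begin{claim}\label{c4}
The expected weight of $R'$ is at least $\rho L/2$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c4}]
The expected weight of $R$ is $\rho L$.
We bound the three losses.

For (i), condition on the groups.
If $i$ is the last round in which two mates $e$ and $f$ share a group, then \eqref{e7} shows that both lie in $R$ with probability $\rho^2\,\E(w^i_ew^i_f)$.
We sum Claim \ref{c2} over the disjoint groups of round $i$, using $\E w^{i-1}_e=x_e$, and then over all rounds.
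The expected loss is at most
\begin{align*}
\rho^2\cdot T\cdot 5\delta\Delta L=\frac{5}{32}\,\rho L.
\end{align*}

For (ii), fix an edge $e$.
By \eqref{e8} and \eqref{e2}, the expected number of strangers $f\sim e$ with $e,f\in R$ is at most $\rho x_e\cdot 2\rho\Delta$.
By Markov's inequality, $e$ is deleted by (ii) with probability at most $\rho x_e\cdot 2\rho\Delta/d=\rho x_e/8$.

For (iii), we apply \eqref{e8} to triples and then average over the groups.
By Claim \ref{c3} and \eqref{e2}, the edge $e$ is deleted by (iii) with probability at most
\begin{align*}
\rho^3x_e\sum_{f\neq e:\,f\sim e}x_f\,q(e,f)\Pr(\text{$e$ and $f$ are strangers})
\leq\rho^3x_e\cdot 2\Delta\cdot\frac{16\Delta}{T}=\frac{\rho x_e}{8}.
\end{align*}
The total expected loss is at most $\left(\frac{5}{32}+\frac18+\frac18\right)\rho L\leq\rho L/2$.
\end{proof}

The last claim is known up to its constant.
We include a proof, which follows Martinsson \cite{ma}.

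\begin{claim}\label{c5}
Given $H$, one can sample in polynomial time an independent set of $H$ that contains each vertex with probability at least $m/(32d)$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c5}]
We color $H$ greedily with $d+1$ colors and process its vertices in order of color.
Every vertex starts with the value $\beta=m/(8d)$.
Let $a_u$ be the value of $u$ when it is processed.
With probability $a_u/(1+a_u)$, we select $u$ and set the values of its later neighbors to $0$.
Otherwise we multiply these values by $1+a_u$.
The selected vertices are independent, and every step preserves the mean of every value.
By the choice of the order, all values lie in a finite set that depends only on $d$.

Fix a vertex $v$, and let $U$ be the set of its earlier neighbors.
Consider the modified process in which every vertex of $U$ takes the second alternative, and let $\E'$ denote expectation in this process.
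Let $P=\prod_{u\in U}(1+a_u)$.
Take any outcome of the steps before $v$ in which no vertex of $U$ is selected.
Its original probability is its modified probability divided by $P$, and it gives $a_v=\beta P$.
Every other outcome gives $a_v=0$.
Hence
\begin{align*}
\Pr(\text{$v$ is selected})=\E'\left(\frac1P\cdot\frac{\beta P}{1+\beta P}\right)=\beta\,\E'\frac{1}{1+\beta P}.
\end{align*}
As $H$ is triangle-free, $U$ is independent.
So the values in $U$ are changed only by unmodified steps, and $\E'\sum_{u\in U}a_u=\beta|U|\leq m/8$.
With probability at least $\frac12$, this sum is at most $m/4$, and then $\beta P\leq\beta\exp(m/4)\leq 1$.
Thus $v$ is selected with probability at least $\beta/4$.
\end{proof}

The algorithm returns the set given by Claim \ref{c5}, which is an induced matching of $G$.
By Claims \ref{c4} and \ref{c5}, its expected weight is at least
\begin{align*}
\frac{m}{32d}\cdot\frac{\rho L}{2}=\frac{mL}{1024\Delta}\geq\frac{\nu_s(G,c)}{\varepsilon\Delta}.
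\end{align*}
Since $k$ and $T$ are constants, all numbers have polynomial length and the running time is polynomial.
\qed

\section{Proof of Theorem \ref{hard}}\label{s3}

We combine two hard instances of the independent set problem with very different degrees.
For an integer $d$, let $\lambda(d)=(\ln d)^5$.
We use the following weak form of a theorem of Chan \cite{ch}, which builds on a reduction of Trevisan \cite{tr}.
For every sufficiently large $d$, a randomized polynomial-time reduction maps a formula $\varphi$ to a graph $H$ of maximum degree at most $d$ and a number $A$ such that, with probability at least $0.9$,
we have $\alpha(H)\geq A$ if $\varphi$ is satisfiable and $\alpha(H)\leq\lambda(d)A/d$ otherwise.

\begin{claim}\label{c6}
We may assume that the two conclusions read $\alpha(H)\geq\frac{|V(H)|}{2\lambda(d)}$ and $\alpha(H)\leq\frac{\lambda(d)|V(H)|}{d}$, respectively.
\end{claim}
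\begin{proof}[Proof of Claim \ref{c6}]
If $A>|V(H)|$, then $\alpha(H)\geq A$ is impossible, and we output $K_{d+1}$ instead of $H$.
If $A<|V(H)|/(2\lambda(d))$, then $\alpha(H)\leq\lambda(d)A/d$ is impossible because $\alpha(H)\geq|V(H)|/(d+1)$, and we output $K_1$.
In the remaining case we keep $H$.
\end{proof}

Let $\ell=\ln\Delta$, $d_1=\Delta-1$ and $d_2=\lceil\ell^{10}\rceil$.
For $i\in\{1,2\}$, let $H_i$ be the graph obtained from $\varphi$ with $d=d_i$, let $n_i$ be its order, and let $\lambda_i=\lambda(d_i)$.
With probability at least $0.8$, both graphs satisfy the appropriate conclusion of Claim \ref{c6}.
We assume this in the next two claims.

Let $r=\lceil 10\lambda_1\rceil$.
The \emph{gadget} consists of $r$ disjoint copies of $H_1$ and $n_1$ further vertices, called \emph{roots}.
Each copy of $H_1$ is joined to the roots by a uniformly random perfect matching, independently of the others.
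These matching edges have weight $1$.

To obtain $G$, we take one copy of the gadget for every vertex of $H_2$.
For every edge of $H_2$, we join the roots of the two corresponding gadgets by $s=\lfloor\Delta/(2d_2)\rfloor$ uniformly random perfect matchings, all chosen independently, and identify parallel edges.
These edges and the edges in the copies of $H_1$ have weight $0$.
A root has degree at most $r+\Delta/2\leq\Delta$, and every other vertex has degree at most $d_1+1=\Delta$.
Let $N=n_1n_2$ be the number of roots of $G$.

\begin{claim}\label{c7}
If $\varphi$ is satisfiable, then $\nu_s(G,c)\geq N/(4\lambda_2)$ with probability at least $0.98$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c7}]
Fix a maximum independent set in each copy of $H_1$ in the gadget, and let $I$ be their union.
A root has no neighbor in $I$ with probability at most $(1-\frac{1}{2\lambda_1})^r\leq\exp(-5)$.
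So with probability at least $1-2\exp(-5)\geq 0.98$, at least half of the roots have a neighbor in $I$.
We match each such root to one of these neighbors.
Every vertex of $I$ is adjacent to only one root, so this matching is induced.
We use it in all gadgets that correspond to a maximum independent set of $H_2$.
The result is an induced matching of $G$ of weight at least $\frac{n_1}{2}\cdot\frac{n_2}{2\lambda_2}$.
\end{proof}

\begin{claim}\label{c8}
If $\varphi$ is not satisfiable, then $\nu_s(G,c)<24\lambda_2\ell N/\Delta$ with probability at least $1-1/\Delta$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c8}]
Let $t=\lceil 24\lambda_2\ell N/\Delta\rceil$.
We call a set of $t$ roots \emph{spread} if it has at most $12\ell^{10}n_1/\Delta$ roots in each gadget.
An induced matching has at most
\begin{align*}
r\alpha(H_1)\leq\frac{r\lambda_1n_1}{\Delta-1}\leq\frac{12\ell^{10}n_1}{\Delta}
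\end{align*}
edges of weight $1$ in each gadget, and the roots on all its edges of weight $1$ are independent.
So it suffices to show that, with the stated probability, no spread set is independent.

Let $X$ be spread, and let $t_u$ be the number of its roots in the gadget of $u\in V(H_2)$.
The inequality of Motzkin and Straus \cite{most} states that
\begin{align*}
\sum_u t_u^2+2\sum_{uv\in E(H_2)}t_ut_v\geq\frac{\left(\sum_u t_u\right)^2}{\alpha(H_2)},
\end{align*}
and the right side is at least $t^2d_2/(\lambda_2n_2)$.
By the choice of $t$ and $d_2$,
\begin{align*}
\sum_u t_u^2\leq\frac{12\ell^{10}n_1t}{\Delta}\leq\frac{t^2d_2}{2\lambda_2n_2},
\qquad\text{and hence}\qquad
\sum_{uv\in E(H_2)}t_ut_v\geq\frac{t^2d_2}{4\lambda_2n_2}.
\end{align*}
A random perfect matching between the roots of the gadgets of $u$ and $v$ has no edge inside $X$ with probability at most $(1-t_v/n_1)^{t_u}\leq\exp(-t_ut_v/n_1)$.
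Since $sd_2\geq\Delta/3$, the set $X$ is independent with probability at most
\begin{align*}
\exp\left(-\frac{st^2d_2}{4\lambda_2N}\right)\leq\exp\left(-\frac{t^2\Delta}{12\lambda_2N}\right)\leq\exp(-2\ell t)=\Delta^{-2t}.
\end{align*}
There are at most $\binom Nt\leq(3N/t)^t\leq\Delta^t$ spread sets, and the union bound completes the proof.
\end{proof}

The bounds in Claims \ref{c7} and \ref{c8} differ by the factor $\Delta/(96\lambda_2^2\ell)$.
As $\lambda_2^2=O((\ln\ell)^{10})$, this is more than twice the ratio in Theorem \ref{hard} when $\Delta$ is large.
Suppose that an algorithm achieves that ratio.
Its output never weighs more than $\nu_s(G,c)$, so the best of $O(\Delta)$ independent runs is within twice the ratio of $\nu_s(G,c)$ with probability at least $0.99$.
We accept $\varphi$ if this matching has weight at least $24\lambda_2\ell N/\Delta$.
The error probability is less than $\frac13$, and hence ${\rm NP}\subseteq{\rm BPP}$.
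\qed

\begin{thebibliography}{00}

\bibitem{ajkosz}
M. Ajtai, J. Koml\'os, and E. Szemer\'edi,
A note on Ramsey numbers,
J. Combin. Theory Ser. A 29 (1980) 354-360.

\bibitem{bagugu}
N. Bansal, A. Gupta, and G. Guruganesh,
On the Lov\'asz theta function for independent sets in sparse graphs,
SIAM J. Comput. 47 (2018) 1039-1055.

\bibitem{barast}
B. Barak, P. Raghavendra, and D. Steurer,
Rounding semidefinite programming hierarchies via global correlation,
Proc. FOCS 2011, 472-481.

\bibitem{bafura}
J. Baste, M. F\"urst, and D. Rautenbach,
Linear programming based approximation for unweighted induced matchings --- breaking the $\Delta$ barrier,
2018, arXiv:1812.05930.

\bibitem{bhkh}
A. Bhangale and S. Khot,
UG-hardness to NP-hardness by losing half,
Proc. CCC 2019.

\bibitem{ca}
K. Cameron,
Induced matchings,
Discrete Appl. Math. 24 (1989) 97-102.

\bibitem{chlana}
P. Chalermsook, B. Laekhanukit, and D. Nanongkai,
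Independent set, induced matching, and pricing: connections and tight (subexponential time) approximation hardnesses,
2013, arXiv:1308.2617.

\bibitem{ch}
S.O. Chan,
Approximation resistance from pairwise-independent subgroups,
J. ACM 63 (2016), Article 27.

\bibitem{dumazi}
W. Duckworth, D.F. Manlove, and M. Zito,
On the approximability of the maximum induced matching problem,
J. Discrete Algorithms 3 (2005) 79-91.

\bibitem{feke}
W. Fernandez de la Vega and C. Kenyon-Mathieu,
Linear programming relaxations of maxcut,
Proc. SODA 2007, 53-61.

\bibitem{fulera}
M. F\"urst, M. Leichter, and D. Rautenbach,
Locally searching for large induced matchings,
2017, arXiv:1708.02028.

\bibitem{gole}
Z. Gotthilf and M. Lewenstein,
Tighter approximations for maximum induced matchings in regular graphs,
Lecture Notes in Comput. Sci. 3879 (2006) 270-281.

\bibitem{hara}
M.M. Halld\'orsson and J. Radhakrishnan,
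Improved approximations of independent sets in bounded-degree graphs via subgraph removal,
Nordic J. Comput. 1 (1994) 475-492.

\bibitem{jo}
F. Joos,
Induced matchings in graphs of maximum degree 4,
2014, arXiv:1407.8336.

\bibitem{limeva}
M.C. Lin, J. Mestre, and S. Vasiliev,
Approximating weighted induced matchings,
Discrete Appl. Math. 243 (2018) 304-310.

\bibitem{ma}
A. Martinsson,
Triangle-free $d$-degenerate graphs have small fractional chromatic number,
preprint, 2025.

\bibitem{most}
T.S. Motzkin and E.G. Straus,
Maxima for graphs and a new proof of a theorem of Tur\'an,
Canad. J. Math. 17 (1965) 533-540.

\bibitem{ng}
V.H. Nguyen,
Induced matchings in graphs of degree at most 4,
2014, arXiv:1407.7604.

\bibitem{ra}
D. Rautenbach,
Two greedy consequences for maximum induced matchings,
2015, arXiv:1507.04145.

\bibitem{shad}
H.D. Sherali and W.P. Adams,
A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems,
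SIAM J. Discrete Math. 3 (1990) 411-430.

\bibitem{stva}
L.J. Stockmeyer and V.V. Vazirani,
NP-completeness of some generalizations of the maximum matching problem,
Inf. Process. Lett. 15 (1982) 14-19.

\bibitem{tr}
L. Trevisan,
Non-approximability results for optimization problems on bounded degree instances,
Proc. STOC 2001, 453-461.

\bibitem{zi}
M. Zito,
Induced matchings in regular graphs and trees,
Lecture Notes in Comput. Sci. 1665 (1999) 89-100.

\end{thebibliography}
\end{document}
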